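\documentclass[reqno,oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremin}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\norder}[1]{{:}\,#1\,{:}}
\newcommand{\wick}[1]{\Big\langle\!\!\Big\langle #1 \Big\rangle\!\!\Big\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Wgl}{\mathcal{W}(\mathfrak{gl}_r)}
\newcommand{\tE}{\widetilde{E}}

\begin{document}

\title[An elementary construction of higher Airy structures]{An elementary construction of the \\ $\mathcal{W}(\mathfrak{gl}_r)$ higher Airy structures}
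\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{81R10, 14N10, 17B69}
\keywords{$\mathcal{W}$ algebras, Airy structures, topological recursion}

\begin{abstract}
Borot, Bouchard, Chidambaram, Creutzig and Noshchenko showed that suitable modes of the $\Wgl$ algebra at self-dual level form a higher quantum Airy structure after a dilaton shift of order $s$, provided $r = \pm 1 \bmod s$. We give a short proof that uses no structure theory or representation theory of $\mathcal{W}$ algebras. Wick's theorem yields all commutators of modes in closed form, and Lagrange interpolation shows that they lie in the required left ideal. The normal form of the operators, the first amplitudes and the necessity of the congruence are read off from a single generating series. The same series gives the symmetry criterion for the Bouchard--Eynard topological recursion and its Givental-like decomposition.
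\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

A higher quantum Airy structure is a system of differential operators $H_q$, one for each variable $x_q$, subject to two conditions. Each $H_q$ starts with $\hbar\partial_{x_q}$, and each commutator $[H_p,H_q]$ is $\hbar$ times an element of the left ideal generated by the system. By a theorem of Kontsevich and Soibelman \cite{KS}, the equations $H_q Z = 0$ then have a distinguished solution, the partition function.

The basic examples were found in \cite{BBCCN}. They are built from the $\Wgl$ algebra and are indexed by the pairs $(r,s)$ with $r = \pm 1 \bmod s$. They contain the $\mathcal{W}$ constraints of $r$-spin intersection theory, and they are the local models for the Bouchard--Eynard topological recursion \cite{BHLMR,BE}.

The operators are explicit polynomials in free fields, but the proof of the commutator condition in \cite{BBCCN} is indirect. It uses the theorem that $\Wgl$ is strongly and freely generated by the Miura fields \cite{FL,AM}, the simplicity of generic Fock modules, and an induction that builds Poincar\'e--Birkhoff--Witt bases in tensor products of highest weight modules. Can the condition be checked from the definition of the operators alone? We show in this paper that it can.

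\subsection{Main results}

The two theorems below are due to \cite{BBCCN}, whose statements we number as in the arXiv version. Our contribution is the proof.

\subsubsection{The $(r,s)$ Airy structures}

Let $W^i_k$ be the modes of the generators of $\Wgl$, with central charge $r$, acting on the Fock module twisted by an $r$-cycle. They are differential operators in $x_1,x_2,\ldots$, written out in \eqref{eq:W}. Let $H^i_k$ be obtained from $W^i_k$ by the dilaton shift $x_s \to x_s - \frac{1}{s}$. The main theorem \cite[Theorems 1 and 4.9]{BBCCN}, together with its converse, reads as follows.

\begin{theoremin}\label{t:main}
Let $r \geq 2$ and $s \geq 1$ be coprime. The operators
$$
H^i_k, \qquad i \in \{1,\ldots,r\}, \qquad k \geq i - 1 - \Big\lfloor \frac{s(i-1)}{r} \Big\rfloor + \delta_{i,1},
$$
form a quantum $r$-Airy structure if and only if $r = r's - \epsilon$ for some integer $r'$ and some $\epsilon \in \{\pm 1\}$. In that case the partition function $Z_{(r,s)}$ has first coefficients
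$$
F_{0,3}[q_1,q_2,q_3] = \epsilon r' q_1q_2q_3\,\delta_{q_1+q_2+q_3,s}, \qquad F_{1,1}[q] = \frac{r^2-1}{24}\,\delta_{q,s}.
$$
\end{theoremin}

Note that $r = \pm 1 \bmod s$ already implies that $s$ is coprime to $r$ and that $s \leq r+1$.

\subsubsection{Topological recursion}

Each ramification point $\alpha$ of a spectral curve has a type $(r_\alpha,s_\alpha)$, recalled in Section~\ref{s:TR}. From the proof of Theorem~\ref{t:main} we deduce \cite[Theorems 5 and 7]{BBCCN}.

\begin{theoremin}\label{t:TR}
Consider a spectral curve with $r_\alpha$ and $s_\alpha$ coprime for every $\alpha$.
\begin{itemize}
\item[$(i)$] If $r_\alpha = \pm 1 \bmod s_\alpha$ for all $\alpha$, the Bouchard--Eynard recursion produces symmetric differentials $\omega_{g,n}$. Their coefficients are those of the partition function of a higher quantum Airy structure built from $\bigoplus_\alpha \mathcal{W}(\mathfrak{gl}_{r_\alpha})$. This function is obtained from $\prod_\alpha Z_{(r_\alpha,s_\alpha)}$ by the Givental-like formula \eqref{eq:Giv}.
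\item[$(ii)$] Otherwise $\omega_{0,3}$ is not symmetric.
\end{itemize}
\end{theoremin}

We do not revisit the other families of examples in \cite{BBCCN}, namely types $D$ and $E$ and the twist by an $(r-1)$-cycle, although Section~\ref{s:W} applies to every twist of $\mathfrak{gl}_r$.

\subsubsection{The method and earlier work}

The proof has three ingredients.

\smallskip
\noindent\textbf{An exchange relation.} Let $E(u,z)$ be the generating polynomial of the $\mathcal{W}$ fields. In the product $E(u,z)E(v,w)$, a translation of the variable $(u-v)^2$ removes the whole pole at $z=w$ (Proposition~\ref{p:exchange}). This gives all commutators of modes explicitly, and replaces the structure theory of $\Wgl$. Lukyanov \cite{Luk} proved that the Miura fields close quadratically. Proch\'azka \cite{Pro} organized their products into regular bilocal combinations and conjectured closed formulas for the coefficients at any level. Our relation is of this kind, at self-dual level. We have not seen this form of it, or its proof, elsewhere.

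\smallskip
\noindent\textbf{A deformation of the ideal.} As in \cite{BBCCN}, we exclude unwanted terms from a commutator by applying it to a vector killed by the chosen modes. The work in \cite{BBCCN} lies in constructing a module that contains such a vector. We deform the modes instead, so that the vector can be the constant $1$ in a polynomial ring, and we undo the deformation at the end (Theorem~\ref{t:sub}). The independence statement that we need is then an instance of Lagrange interpolation. The deformation is the mass deformation of a puncture in four-dimensional gauge theory. Its Fock modules, and the null vectors at level one, appear in the work of Kanno, Matsuo, Shiba and Tachikawa \cite[Sections 2 and 4]{KMST}.

\smallskip
\noindent\textbf{One generating series.} We evaluate the generating polynomial on the spectral curve, which is the usual way of passing from loop equations to topological recursion (see \cite[Appendix C]{BBCCN}). Done for the operators themselves, it packs all the $H^i_k$ into the product \eqref{eq:H}, whose linear term is visible. This replaces the multiple sums over roots of unity and the case analysis of \cite[Appendices A and B]{BBCCN}.

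\smallskip
Later work on these Airy structures and their variants \cite{BKS,BouMas,BBKN,BBD} builds on the construction of \cite{BBCCN}. We know of no earlier proof of the commutator condition for all admissible $(r,s)$ that avoids the representation theory of $\mathcal{W}$ algebras. Symmetry of the recursion can also be approached by degenerating curves with simple ramification, when a suitable family is available \cite{BE,BBCKS}.

\subsection{Outline}

Section~\ref{s:HAS} fixes definitions and states the two results that we quote, which are Wick's theorem and the theorem of Kontsevich and Soibelman. The latter is used only for the existence of partition functions. Section~\ref{s:W} proves the exchange relation and the graded Lie subalgebra property. Theorem~\ref{t:main} is proved in Section~\ref{s:main}, and Theorem~\ref{t:TR} in Section~\ref{s:TR}.

\section{Higher quantum Airy structures}\label{s:HAS}

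\subsection{Definition and partition function}

Let $\mathcal{T} = \CC[\hbar,(x_q)_{q \in I}]$ with $I$ countable. We give degree $1$ to $x_q$ and $\hbar\partial_{x_q}$, and degree $2$ to $\hbar$. Let $\mathcal{D}$ be the algebra of operators on $\mathcal{T}$ which are possibly infinite sums, of bounded degree, of distinct monomials in the $\hbar\partial_{x_q}$ with coefficients in $\mathcal{T}$ written on the left. A family in $\mathcal{D}$ is \emph{locally finite} if each polynomial is killed by all but finitely many of its members. Equivalently, each monomial in the derivatives occurs in finitely many members. A locally finite family of bounded degree can be summed in $\mathcal{D}$.

\begin{defin}\label{d:Airy}
A \emph{quantum $r$-Airy structure} is a locally finite family $(H_q)_{q \in I}$ in $\mathcal{D}$ such that
\begin{itemize}
\item[(A1)] $H_q - \hbar\partial_{x_q}$ is a sum of terms of degree between $2$ and $r$;
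\item[(A2)] $[H_p,H_q] = \hbar\sum_{c \in I} g_{p,q}^c H_c$ for some $g_{p,q}^c \in \mathcal{D}$.
\end{itemize}
\end{defin}

Condition (A2) is called the graded Lie subalgebra property.

\begin{thm}[{\cite[Theorem 2.4.2]{KS}; see \cite{BCJ} for infinite $I$}]\label{t:KS}
For a quantum $r$-Airy structure, the equations $H_q Z = 0$, $q \in I$, have exactly one solution of the form
\begin{equation}\label{eq:Z}
Z = \exp\Bigg(\sum_{\substack{g \geq 0,\ n \geq 1 \\ 2g-2+n>0}} \frac{\hbar^{g-1}}{n!} \sum_{q_1,\ldots,q_n \in I} F_{g,n}[q_1,\ldots,q_n]\,x_{q_1}\cdots x_{q_n}\Bigg),
\end{equation}
with each $F_{g,n}$ symmetric and finitely supported.
\end{thm}

\subsection{Wick products}

To variables $(x_p)_{p>0}$ and a scalar $J_0$ we attach the current
$$
J(t) = \sum_{p \in \ZZ} J_p\,t^{-p}, \qquad J_p = \hbar\partial_{x_p}, \quad J_{-p} = p\,x_p \qquad (p>0).
$$
Normal ordering $\norder{\cdots}$ moves derivatives to the right. We have
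$$
J(t)J(t') = \norder{J(t)J(t')} + \hbar\,b(t,t'), \qquad b(t,t') = \frac{tt'}{(t-t')^2},
$$
with $b$ expanded in $|t|>|t'|$. For any current $\chi$ and any symmetric function $K$, define
$$
\wick{\chi(t_1)\cdots\chi(t_n)}_K = \sum_{P}\ \prod_{\{j,k\} \in P} K(t_j,t_k)\ \norder{\prod_{j\ \mathrm{unpaired}} \chi(t_j)},
$$
where $P$ runs over all sets of disjoint pairs in $\{1,\ldots,n\}$. We extend this linearly to polynomials in the commuting symbols $\chi(t_j)$. Two facts will be used.
\begin{itemize}
\item[(W1)] Suppose $K(t,t')$ expands to $\chi(t)\chi(t') - \norder{\chi(t)\chi(t')}$. The composition of two Wick products with kernel $K$ is then the Wick product of all their factors, in which the contractions between the two groups are so expanded. This is Wick's theorem.
\item[(W2)] A Wick product with kernel $K+K'$ is obtained by contracting some pairs with $K'$, in all possible ways, and taking the Wick product of the remaining factors with kernel $K$. This is clear from the definition.
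\end{itemize}

\section{\texorpdfstring{$\mathcal{W}$}{W} algebras in free fields}\label{s:W}

\subsection{The twisted modules}

Choose positive integers $r_\mu$ with sum $r$. For each $\mu$ take a current $J^\mu$ in its own variables $x^\mu_p$, with an arbitrary zero mode $J_0^\mu \in \CC$. Let $\Sigma$ be a disjoint union of copies of $\CC^*$ indexed by $\mu$, and let $\pi\colon \Sigma \to \CC^*$ be the $r$-sheeted covering given by $t \mapsto t^{r_\mu}$ on the $\mu$-th copy. For $t$ and $t'$ in the copies $\mu$ and $\mu'$, put
$$
\chi(t) = \frac{J^\mu(t)}{r_\mu}, \qquad K(t,t') = \hbar\,\delta_{\mu,\mu'}\,\frac{b(t,t')}{r_\mu^2}.
$$

\begin{defin}
The \emph{modes} $E^i_n \in \mathcal{D}$ are the coefficients of
\begin{equation}\label{eq:E}
E(u,z) = \wick{\prod_{t \in \pi^{-1}(z)} \big(u + \chi(t)\big)}_K = \sum_{i=0}^r \sum_{n \in \ZZ} E^i_n\,u^{r-i}z^{-n}.
\end{equation}
We call $n$ the \emph{level} of $E^i_n$, and we call $\mathcal{T}$, equipped with these operators, a \emph{free-field module}.
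\end{defin}

We have $E^0_n = \delta_{n,0}$. If $x^\mu_p$ is given weight $p/r_\mu$, then $E^i_n$ lowers the weight by $n$. Hence a given polynomial is killed by all modes of large enough level.

The $r$ branches of $z^{-1}\chi$ are orthonormal free bosons on the Fock module twisted by a permutation with cycle lengths $r_\mu$. The series $\sum_n E^i_n z^{-n-i}$ is their $i$-th elementary symmetric polynomial, that is, the $i$-th generator of $\Wgl$ at self-dual level (see \cite{BM} for twisted modules). Our arguments use nothing but formula \eqref{eq:E}.

\subsection{The exchange relation}

Write $u = y+\eta$ and $v = y-\eta$. Let $N$ be the linear operator on $\CC[u,v] = \CC[y,\eta]$ defined by
$$
N(y^j\eta^k) = \lfloor k/2 \rfloor\,y^j\eta^{k-2}.
$$
It lowers the degree by $2$, and it generates the translations of $\eta^2$:
\begin{equation}\label{eq:shift}
e^{\beta N}\big(\eta^\varepsilon f(y,\eta^2)\big) = \eta^\varepsilon f(y,\eta^2+\beta), \qquad \varepsilon \in \{0,1\}.
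\end{equation}

\begin{prop}\label{p:exchange}
Let $\beta = \hbar\,zw/(z-w)^2$. In every free-field module,
\begin{equation}\label{eq:exchange}
e^{\beta N}\,E(u,z)E(v,w) = e^{\beta N}\,E(v,w)E(u,z),
\end{equation}
where $\beta$ is expanded in $|z|>|w|$ on the left and in $|w|>|z|$ on the right.
\end{prop}

\begin{proof}
By (W1), the two products are the two expansions of
$$
G = \wick{\prod_{t \in \pi^{-1}(z)} \big(u+\chi(t)\big) \prod_{t' \in \pi^{-1}(w)} \big(v+\chi(t')\big)}_K.
$$
We argue separately for the coefficient of each normally ordered monomial in the $J^\mu_p$, $p \neq 0$. This coefficient is a finite sum, symmetric in the points of each fibre. It is therefore rational in $(z,w)$, with poles only at $z=0$, $w=0$ and $z=w$. It suffices to show that $e^{\beta N}G$ has no pole at $z=w$, because its coefficients are then Laurent polynomials, for which the two expansions agree.

Near a point $z_0 \neq 0$, let $t_1,\ldots,t_r$ be the local sections of $\pi$, and put $\chi_a(z) = \chi(t_a(z))$. Then
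$$
K\big(t_a(z),t_{a'}(w)\big) = \delta_{a,a'}\,\beta + \rho_{a,a'}(z,w),
$$
with $\rho$ holomorphic near $(z_0,z_0)$. This is clear for $a \neq a'$. For $a=a'$ and $z = we^\zeta$, the left side is $\hbar\,(2r_\mu\sinh\frac{\zeta}{2r_\mu})^{-2}$ and $\beta = \hbar\,(2\sinh\frac{\zeta}{2})^{-2}$, and both have polar part $\hbar\,\zeta^{-2}$. By (W2),
$$
G = \wick{\prod_{a=1}^r \Big(\big(u+\chi_a(z)\big)\big(v+\chi_a(w)\big) + \beta\Big)}_\rho.
$$
The $a$-th factor equals
$$
\big(y+\chi_a(z)\big)\big(y+\chi_a(w)\big) - (\eta^2-\beta) + \eta\,\big(\chi_a(w)-\chi_a(z)\big).
$$
Expand the product according to the set $S$ of factors in which the last term is chosen, and write $|S| = 2k+\varepsilon$ with $\varepsilon \in \{0,1\}$. By \eqref{eq:shift}, the contribution of $S$ to $e^{\beta N}G$ is
$$
\eta^\varepsilon(\eta^2+\beta)^k\ \wick{\prod_{a \in S} \big(\chi_a(w)-\chi_a(z)\big) \prod_{a \notin S} \Big(\big(y+\chi_a(z)\big)\big(y+\chi_a(w)\big) - \eta^2\Big)}_\rho.
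$$
The prefactor has a pole of order $2k \leq |S|$ at $z=w$. The Wick product vanishes there to order at least $|S|$. To see this, replace $w$ by an independent variable $w_a$ in the difference $\chi_a(w)-\chi_a(z)$, for each $a \in S$. The result is holomorphic because $\rho$ is, and it vanishes whenever some $w_a = z$. It is thus divisible by $\prod_{a \in S}(w_a-z)$.
\end{proof}

\begin{cor}\label{c:comm}
In every free-field module,
\begin{equation}\label{eq:comm}
[E^i_m,E^j_n] = \sum_{d \geq 1} \hbar^d \sum_{i'+j'=i+j-2d} C^{i,j}_{i',j'} \sum_{l \geq d} \binom{l+d-1}{2d-1} \Big(E^{j'}_{n-l}E^{i'}_{m+l} - E^{i'}_{m-l}E^{j'}_{n+l}\Big),
\end{equation}
where $0 \leq i',j' \leq r$ and $C^{i,j}_{i',j'}$ is the coefficient of $u^{r-i}v^{r-j}$ in $N^d(u^{r-i'}v^{r-j'})/d!$.
\end{cor}

\begin{proof}
For $|z|>|w|$ we have $\beta^d = \hbar^d\sum_{l \geq d}\binom{l+d-1}{2d-1}(w/z)^l$, and symmetrically for $|w|>|z|$. Take the coefficient of $u^{r-i}v^{r-j}z^{-m}w^{-n}$ in \eqref{eq:exchange}.
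\end{proof}

The values of the constants in \eqref{eq:comm} will not matter. What matters is that they are the same in all free-field modules.

\subsection{The graded Lie subalgebra property}

Let $\lambda_1 \geq \lambda_2 \geq \cdots \geq 0$ be a partition of $r$. Put $\Lambda_m = \lambda_1+\cdots+\lambda_m$ for $m>0$ and $\Lambda_m = 0$ for $m \leq 0$.

\begin{defin}
A pair $(i,n) \in \{1,\ldots,r\} \times \ZZ$ is \emph{good} if $i > \Lambda_{-n}$, and \emph{bad} otherwise.
\end{defin}

All pairs with $n \geq 0$ are good. The good pairs index the $\lambda$-good modes of \cite{BBCCN}, and the next statement is the subalgebra theorem \cite[Theorem 8]{BBCCN} in free-field modules.

\begin{thm}\label{t:sub}
Let $(i,m)$ and $(j,n)$ be good. In every free-field module, $[E^i_m,E^j_n]$ is $\hbar$ times a locally finite linear combination of the operators
$$
\hbar^d\,E^{i'}_{m+n-n'}\,E^{j'}_{n'}, \qquad (j',n')\ \text{good}, \qquad d \geq 0, \qquad i'+j'+2d \leq i+j-2.
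$$
The coefficients do not depend on the module.
\end{thm}

\begin{proof}
\emph{Step 1: deformation.} Let $h_c$ be the height of the $c$-th column of the Young diagram of $\lambda$, and take one parameter $\nu_c$ for each column. For $k \geq 0$ set
$$
f_k(u) = \prod_c (u+\nu_c)^{\max(h_c-k,\,0)}.
$$
Its degree is the number of boxes outside the first $k$ rows, which is $r-\Lambda_k$. Put
$$
e_{l,-k}(u) = u^{\Lambda_k-l}f_k(u) \qquad \text{for } k \geq 0 \text{ and } 0 \leq l \leq \Lambda_k,
$$
and $e_{l,p}(u) = u^{r-l}$ for all other $(l,p) \in \{0,\ldots,r\} \times \ZZ$. Each $e_{l,p}$ is monic of degree $r-l$, so we can define deformed modes by
$$
E(u,z) = \sum_{l,p} \tE^l_p\,e_{l,p}(u)\,z^{-p}.
$$
At each level, the $\tE^l_p$ and the $E^l_p$ are related by a unitriangular matrix over $\CC[\nu]$, which is the identity at $\nu=0$. In particular $\tE^0_p = \delta_{p,0}$. We call $\tE^l_p$ good or bad when $(l,p)$ is.

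\smallskip
\emph{Step 2: reordering.} By \eqref{eq:comm}, any commutator $[\tE^i_m,\tE^j_n]$, good or not, is $\hbar$ times a $\CC[\nu]$-linear combination of terms
\begin{equation}\label{eq:terms}
\hbar^d\,\tE^{i'}_{m+n-n'}\,\tE^{j'}_{n'}, \qquad i'+j'+2d \leq i+j-2,
\end{equation}
in which $n'$ is bounded below. Only finitely many nonzero terms have a right factor that is not good, since such terms have $n' \leq 0$.

Fix a total order on the indices in which the index $(0,0)$ of the identity comes first, then the bad pairs, then the good pairs. Among the finitely many terms just mentioned, swap the two factors of those that are not in weakly increasing order. Each swap adds a commutator, which is again a sum of terms \eqref{eq:terms} with $n'$ bounded below, and with a larger $d$. As $d$ is bounded, repeating the operation ends after finitely many swaps. We obtain
\begin{equation}\label{eq:reordered}
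[\tE^i_m,\tE^j_n] = \hbar\,(X+R).
\end{equation}
Here $X$ is a sum of terms \eqref{eq:terms} with good right factor, and $R$ is a finite $\CC[\nu,\hbar]$-linear combination of distinct ordered monomials in the bad modes, of length at most $2$. We have used only \eqref{eq:comm}, so the coefficients of $X$ and $R$ do not depend on the module.

Now let $(i,m)$ and $(j,n)$ be good. We claim that the coefficients of $R$ vanish whenever the $\nu_c$ are distinct complex numbers. Being polynomial in $\nu$, they then vanish identically, and \eqref{eq:reordered} at $\nu=0$ is the theorem.

\smallskip
\emph{Step 3: a test vector.} Fix distinct $\nu_c$. Take the module with all $r_\mu=1$. Index its $r$ currents by the boxes $a$ of the diagram, and let $J^a_0 = \nu_c$ when $a$ is in column $c$. There are no contractions in \eqref{eq:E}, so
$$
P(u,z) := E(u,z)\cdot 1 = \prod_a \big(u+\varphi_a(z)\big), \qquad \varphi_a(z) = J^a_0 + \sum_{p>0} p\,x^a_p z^p.
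$$
A term in $z^k$ takes a positive power of $z$ from at most $k$ factors, so it is divisible by $f_k(u)$. There are no negative powers of $z$. Hence every good $\tE^l_p$ kills $1$, and
\begin{equation}\label{eq:P}
P(u,z) = f_0(u) + \sum_{(l,p)\ \mathrm{bad}} P_{l,p}\,e_{l,p}(u)\,z^{-p}, \qquad P_{l,p} = \tE^l_p\cdot 1 \in \CC[x].
\end{equation}
Applying \eqref{eq:reordered} to $1$ gives $R\cdot 1 = 0$. Modulo $\hbar$, the operator $\tE^l_p$ is multiplication by $P_{l,p}$. Suppose that some coefficient of $R$ is nonzero. Divide the coefficients by their largest common power of $\hbar$ and set $\hbar=0$. This gives a nontrivial polynomial relation among the $P_{l,p}$ with $(l,p)$ bad. To rule it out, it suffices to find one point where the differentials of these polynomials are linearly independent.

\smallskip
\emph{Step 4: interpolation.} Take the point $\varphi_a(z) = J^a_0 + \kappa_a z$, with distinct numbers $\kappa_a$. A tangent vector is a collection of series $\psi_a \in z\CC[\![z]\!]$; infinite series are allowed because each $P_{l,p}$ involves finitely many variables. The derivative of $P$ along this vector is $\sum_a \psi_a \prod_{a' \neq a}(u+\varphi_{a'})$.

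Let $(l,-k)$ be bad and let $Q(u,z) = z^k e_{l,-k}(u)$. Since $Q$ has degree less than $r$ in $u$, Lagrange interpolation over the field $\CC(z)$ gives
$$
Q = \sum_a \psi_a \prod_{a' \neq a}(u+\varphi_{a'}), \qquad \psi_a = \frac{Q(-\varphi_a,z)}{\prod_{a' \neq a}(\varphi_{a'}-\varphi_a)}.
$$
Let $a$ be in column $c$. The denominator vanishes at $z=0$ to order exactly $h_c-1$. The numerator vanishes to order at least $h_c$, because $Q$ is divisible by $z^k(u+\nu_c)^{\max(h_c-k,0)}$. So $(\psi_a)$ is a tangent vector. By \eqref{eq:P}, the differential $\dd P_{l,-k}$ takes the value $1$ on it, and all the other $\dd P_{l',p}$ take the value $0$. The differentials are therefore linearly independent.
\end{proof}

\begin{rem}
We will not need the abstract completed algebra of modes, but the theorem holds there too. The identity just proved is a formal consequence of \eqref{eq:exchange}, so it is enough to lift that relation. By the Borcherds identity, the difference of its two sides is a finite sum $\sum_{k,p} \partial_w^k\delta(z-w)\,w^p\,Y(v_{k,p},w)$, where $Y$ is the state-field correspondence. This sum vanishes on the Heisenberg vacuum module. Applying it to the vacuum vector gives $e^{wL_{-1}}\sum_p w^p v_{k,p} = 0$ for each $k$, so all the states $v_{k,p}$ are zero.
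\end{rem}

\section{Higher quantum Airy structures from \texorpdfstring{$\mathcal{W}$}{W} algebras}\label{s:main}

In this section we prove Theorem~\ref{t:main}. We fix coprime integers $r \geq 2$ and $s \geq 1$, and put $\theta = e^{2\pi\mathrm{i}/r}$.

\subsection{The generating series}

Take the free-field module with a single current $J$, so that $\pi(t) = t^r$, and with $J_0=0$. Put $W^i_k = r^{i-1}E^i_{k-i+1}$. After rescaling $u$, formula \eqref{eq:E} becomes
\begin{equation}\label{eq:W}
\wick{\prod_{a=0}^{r-1}\big(u+J(\theta^a t)\big)}_{\hbar b} = u^r + r\sum_{i=1}^r\sum_{k \in \ZZ} W^i_k\,u^{r-i}\,t^{-r(k-i+1)}.
\end{equation}
Expanding the left side shows that these are the operators written in \cite[Corollary 4.7]{BBCCN}. For instance, $W^1_k = J_{rk}$. The dilaton shift is the conjugation
$$
H^i_k = \hat{T}_s W^i_k \hat{T}_s^{-1}, \qquad \hat{T}_s = \exp(-\partial_{x_s}/s),
$$
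which replaces $J(t)$ by $J(t)-t^s$.

Since $r$ and $s$ are coprime, the map
$$
\Pi(i,k) = r(k-i+1)+s(i-1)
$$
is a bijection from $\{1,\ldots,r\} \times \ZZ$ to $\ZZ$. We write $W_q = W^i_k$ and $H_q = H^i_k$ for $q = \Pi(i,k)$. The inequality $\Pi(i,k) \geq 0$ means $k \geq i-1-\lfloor s(i-1)/r \rfloor$, and $\Pi(1,0)=0$. So the family in Theorem~\ref{t:main} is $(H_q)_{q>0}$. It is locally finite because the level of $W_q$ tends to infinity with $q$.

\begin{lem}\label{l:H}
We have
\begin{equation}\label{eq:H}
\frac{t^s}{r} + \sum_{q \in \ZZ} H_q\,t^{-q} = \wick{J(t)\prod_{a=1}^{r-1}\Big(1+\frac{J(\theta^a t)}{(1-\theta^{as})\,t^s}\Big)}_{\hbar b}.
\end{equation}
In particular, $(H_q)_{q>0}$ satisfies \textup{(A1)}.
\end{lem}

\begin{proof}
Apply the dilaton shift to \eqref{eq:W}, set $u=t^s$, and divide by $\prod_{a=1}^{r-1}(1-\theta^{as})t^s = r\,t^{s(r-1)}$. On the right of \eqref{eq:H}, every term other than $J(t)$ has degree between $2$ and $r$.
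\end{proof}

\subsection{The Airy structures}

\begin{prop}\label{p:A2}
If $r = r's-\epsilon$ with $\epsilon \in \{\pm 1\}$, then $(W_q)_{q>0}$ satisfies \textup{(A2)}, and $(H_q)_{q>0}$ is a quantum $r$-Airy structure.
\end{prop}

\begin{proof}
A mode $E^i_n$ has $\Pi = rn+s(i-1) \geq 0$ if and only if either $n \geq 0$, or $n=-m<0$ and $i > \lceil rm/s \rceil$. For $0 \leq m \leq s$, the numbers $\lceil rm/s \rceil = r'm + \lceil -\epsilon m/s \rceil$ are the partial sums of the sequence of length $s$
$$
\lambda = (r',\ldots,r',r'-1) \quad \text{if } \epsilon=1, \qquad \lambda = (r'+1,r',\ldots,r') \quad \text{if } \epsilon=-1.
$$
This is a partition of $r$. For $m>s$ we have $\lceil rm/s \rceil > r = \Lambda_m$. So the good modes of $\lambda$ are, up to scalars, the $W_q$ with $q \geq 0$. Since $W_0 = J_0 = 0$, Theorem~\ref{t:sub} gives (A2) for $(W_q)_{q>0}$. Conjugation by $\hat{T}_s$ preserves (A2), and Lemma~\ref{l:H} gives (A1).
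\end{proof}

\subsection{The first amplitudes and the admissible pairs}

For $q \in \ZZ$, let $m(q) \in \{1,\ldots,r\}$ be defined by $s\,m(q) = q \bmod r$. For positive integers with $q_1+q_2+q_3=s$, set
\begin{equation}\label{eq:A}
A[q_1,q_2,q_3] = -q_2q_3\sum_{a=1}^{r-1}\frac{\theta^{aq_2}+\theta^{aq_3}}{1-\theta^{as}}.
\end{equation}

\begin{lem}\label{l:A}
The function $A$ is symmetric if and only if $r = \pm 1 \bmod s$. If $r = r's-\epsilon$ with $\epsilon \in \{\pm 1\}$, then $A[q_1,q_2,q_3] = \epsilon r' q_1q_2q_3$.
\end{lem}

\begin{proof}
For $s \leq 2$ there are no triples and the congruence holds, so let $s \geq 3$. The sum $\sigma_m = \sum_{a=1}^{r-1}\theta^{asm}/(1-\theta^{as})$ equals $\frac{r-1}{2}$ for $m=r$, as one sees by pairing $a$ with $r-a$. Also $\sigma_{m+1}-\sigma_m = 1$ for $1 \leq m<r$. Hence $\sigma_m = m-\frac{r+1}{2}$ for $1 \leq m \leq r$. With $m_j = m(q_j)$, we get
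$$
A[q_1,q_2,q_3] = q_2q_3\,(r+1-m_2-m_3).
$$

Suppose $r = r's-\epsilon$. As $1 \leq q_j \leq s-2$, we have $0<r'q_j<r$. So $m_j = r'q_j$ if $\epsilon=1$, and $m_j = r-r'q_j$ if $\epsilon=-1$. In both cases $r+1-m_2-m_3 = \epsilon r'q_1$.

Conversely, suppose that $A$ is symmetric. Take $(q_1,q_2,q_3) = (1,1,s-2)$ and $M = m_1+m_2+m_3$. The number $\gamma = A[q_1,q_2,q_3]/(q_1q_2q_3)$ is an integer, because $q_1=1$. Symmetry says that $\gamma q_j = r+1-M+m_j$ for $j=1,2,3$. Summing over $j$,
$$
\gamma s = 3(r+1)-2M.
$$
Now $M = 1 \bmod r$ and $3 \leq M \leq 3r$, so $M$ is $r+1$ or $2r+1$. Thus $\gamma s$ is $r+1$ or $1-r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The congruence is sufficient by Proposition~\ref{p:A2}. Now assume only that $(H_q)_{q>0}$ is an Airy structure, and let $Z$ be its partition function. By \eqref{eq:H}, the part of $H_q$ of degree $2$ is the coefficient of $t^{s-q}$ in
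$$
\sum_{a=1}^{r-1}\frac{1}{1-\theta^{as}}\Big(\norder{J(t)J(\theta^a t)} - \frac{\hbar}{4\sin^2(\pi a/r)}\Big).
$$
Only its terms without derivatives contribute in degree $2$ to $Z^{-1}H_qZ$. The vanishing of $Z^{-1}H_qZ$ in degree $2$ therefore says that $F_{0,3}$ equals $A$ on triples with sum $s$ and is zero elsewhere, and that
$$
F_{1,1}[q] = \delta_{q,s}\sum_{a=1}^{r-1}\frac{1}{4(1-\theta^{as})\sin^2(\pi a/r)} = \delta_{q,s}\sum_{a=1}^{r-1}\frac{1}{8\sin^2(\pi a/r)} = \frac{r^2-1}{24}\,\delta_{q,s}.
$$
Here we paired $a$ with $r-a$ and used the classical sum $\sum_{a=1}^{r-1}\sin^{-2}(\pi a/r) = \frac{r^2-1}{3}$. Since $F_{0,3}$ is symmetric, Lemma~\ref{l:A} gives both the congruence and the value of $F_{0,3}$.
\end{proof}

\section{Higher quantum Airy structures and topological recursion}\label{s:TR}

\subsection{Spectral curves and the Bouchard--Eynard recursion}

The recursion depends only on expansions at the ramification points, so we work with local spectral curves. Such a curve is a finite set of formal discs, indexed by $\alpha$. Each disc has a coordinate $t$, an integer $r_\alpha \geq 2$ and the rotation by $\theta_\alpha = e^{2\pi\mathrm{i}/r_\alpha}$. For $t$ and $t'$ in the discs $\alpha$ and $\alpha'$, we are given
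\begin{align*}
\omega_{0,1}(t) &= Y_\alpha(t)\,\frac{\dd t}{t}, & Y_\alpha(t) &= \sum_{l>0}\tau^\alpha_l\,t^l, \\
\omega_{0,2}(t,t') &= B(t,t')\,\frac{\dd t\,\dd t'}{tt'}, & B(t,t') &= \delta_{\alpha,\alpha'}\,b(t,t') + \sum_{l,m>0}\phi^{\alpha,\alpha'}_{l,m}\,t^l\,t'^{\,m},
\end{align*}
with $\phi^{\alpha,\alpha'}_{l,m} = \phi^{\alpha',\alpha}_{m,l}$. Expanding $\omega_{0,2}$ at the centre of the disc $\alpha$ defines one-forms $\dd\xi^\alpha_q$:
\begin{equation}\label{eq:xi}
\int_0^t \omega_{0,2}(\cdot,z) = \sum_{q>0} t^q\,\dd\xi^\alpha_q(z).
\end{equation}
They have distinct polar parts $z^{-q-1}\dd z$ on the respective discs, so they are linearly independent.

Let $s_\alpha$ be the least $l$ not divisible by $r_\alpha$ such that $\tau^\alpha_l \neq 0$. We assume that $s_\alpha$ is coprime to $r_\alpha$, as is done in \cite[Appendices B and C]{BBCCN}. Then, for $0<a<r_\alpha$, the series
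$$
D_{\alpha,a}(t) = Y_\alpha(\theta_\alpha^a t)-Y_\alpha(t) = -\tau^\alpha_{s_\alpha}\big(1-\theta_\alpha^{as_\alpha}\big)\,t^{s_\alpha}+\cdots
$$
has order exactly $s_\alpha$.

\begin{defin}
Let $\mathbf{z} = (z_2,\ldots,z_n)$. For $2g-2+n>0$, the \emph{Bouchard--Eynard recursion} defines
\begin{equation}\label{eq:BE}
\omega_{g,n}(z_1,\mathbf{z}) = -\sum_\alpha \Res_{t=0}\Big(\int_0^t\omega_{0,2}(\cdot,z_1)\Big) \sum_{\emptyset \neq M \subseteq \{1,\ldots,r_\alpha-1\}} \frac{\mathcal{R}_g\big(t,(\theta_\alpha^a t)_{a \in M}\,\big|\,\mathbf{z}\big)}{\prod_{a \in M}\big(\omega_{0,1}(\theta_\alpha^a t)-\omega_{0,1}(t)\big)}.
\end{equation}
Here $\mathcal{R}_g(T\,|\,\mathbf{z})$ is the sum of the products $\prod_{j=1}^\ell \omega_{g_j,|T_j|+|\mathbf{z}_j|}(T_j,\mathbf{z}_j)$ that contain no factor $\omega_{0,1}$. The sum runs over the set partitions $\{T_1,\ldots,T_\ell\}$ of $T$, the distributions of $\mathbf{z}$ among the blocks, and the genera with $\sum_j(g_j-1+|T_j|) = g$.
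\end{defin}

\subsection{The Airy structure of a spectral curve}

Take one current $J^\alpha$ with $J^\alpha_0=0$ for each disc. The operator
$$
\hat{U} = \exp\Bigg(\sum_{\alpha,l}\frac{\tau^\alpha_l}{l}\,\partial_{x^\alpha_l} + \frac{\hbar}{2}\sum_{\alpha,\alpha',l,m}\frac{\phi^{\alpha,\alpha'}_{l,m}}{lm}\,\partial_{x^\alpha_l}\partial_{x^{\alpha'}_m}\Bigg)
$$
is invertible on $\mathcal{T}$, and conjugation by it preserves $\mathcal{D}$. For $t$ in the disc $\alpha$ we have $\hat{U}J^\alpha(t)\hat{U}^{-1} = Y_\alpha(t)+\mathcal{J}(t)$, where
$$
\mathcal{J}(t)\,\frac{\dd t}{t} = X(t)+\hbar\nabla_t, \qquad X(t) = \sum_{l>0} l\,x^\alpha_l\,t^{l-1}\dd t, \qquad \nabla_t = \sum_{\alpha',q}\dd\xi^{\alpha'}_q(t)\,\partial_{x^{\alpha'}_q}.
$$
Restoring normal order after this substitution produces contractions with kernel $\hbar(B-b)$. By (W2), conjugation therefore turns Wick products of $J^\alpha$ with kernel $\hbar b$ into Wick products of $Y_\alpha+\mathcal{J}$ with kernel $\hbar B$. In analogy with \eqref{eq:H}, we define
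\begin{equation}\label{eq:calH}
\mathcal{H}_\alpha(t) = \sum_{q \in \ZZ}\mathcal{H}_{\alpha,q}\,t^{-q} = \wick{\mathcal{J}(t)\prod_{a=1}^{r_\alpha-1}\Big(1+\frac{\mathcal{J}(\theta_\alpha^a t)}{D_{\alpha,a}(t)}\Big)}_{\hbar B}.
\end{equation}
Neither \eqref{eq:BE} nor \eqref{eq:calH} involves the $\tau^\alpha_l$ with $r_\alpha \mid l$. We set those to zero, so that $Y_\alpha$ has order $s_\alpha$.

\begin{prop}\label{p:curve}
If $r_\alpha = \pm 1 \bmod s_\alpha$ for all $\alpha$, the $\mathcal{H}_{\alpha,q}$ with $q>0$ form a quantum $(\max_\alpha r_\alpha)$-Airy structure. They are invertible triangular combinations of the modes $V_{\alpha,q} = \hat{U}W_{\alpha,q}\hat{U}^{-1}$, $q>0$, where $W_{\alpha,q}$ is the operator $W_q$ of type $(r_\alpha,s_\alpha)$ in the variables $x^\alpha$.
\end{prop}

\begin{proof}
Condition (A1) is visible in \eqref{eq:calH}. The $V_{\alpha,q}$ with different $\alpha$ commute, so we fix $\alpha$ and drop it from the notation. Conjugate \eqref{eq:W} by $\hat{U}$, set $u=-Y(t)$, and divide by $D = \prod_a D_a$, which has order $s(r-1)$. This gives
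$$
\mathcal{H}(t) = \frac{(-Y)^r}{D} + \sum_{i,k}\frac{r\,(-Y)^{r-i}\,t^{s(i-1)}}{D}\,V_{\Pi(i,k)}\,t^{-\Pi(i,k)}.
$$
The first fraction is $O(t^s)$ and the others are invertible power series. Hence $\mathcal{H}_q = \sum_{q' \geq q}L_{q,q'}V_{q'}$ for $q>0$, with scalars $L_{q,q'}$ and $L_{q,q} \neq 0$. So the family $(\mathcal{H}_q)_{q>0}$ is locally finite, and $V_q$ is in turn a combination of the $\mathcal{H}_{q'}$ with $q' \geq q$.

By Proposition~\ref{p:A2}, $[V_{p'},V_{q'}] = \hbar\sum_{c>0}g^c_{p',q'}V_c$. By Theorem~\ref{t:sub}, the $g^c_{p',q'}$ have bounded degree, and for fixed $c$ they are conjugates of combinations of modes whose level tends to infinity with $p'+q'$. The inner sum in
$$
[\mathcal{H}_p,\mathcal{H}_q] = \hbar\sum_{c>0}\Big(\sum_{p',q'}L_{p,p'}L_{q,q'}\,g^c_{p',q'}\Big)V_c
$$
is therefore locally finite. Expressing the $V_c$ through the $\mathcal{H}_{c'}$ gives (A2).
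\end{proof}

\subsection{Identification with the recursion}

\begin{proof}[Proof of Theorem~\ref{t:TR}]
$(i)$ Let $Z$ be the partition function of the Airy structure of Proposition~\ref{p:curve}. Define symmetric differentials, for $2g-2+n>0$, by
$$
\nabla_{z_1}\cdots\nabla_{z_n}\log Z\,\big|_{x=0} = \sum_g \hbar^{g-1}\,\omega_{g,n}(z_1,\ldots,z_n).
$$
Thus $\omega_{g,n}$ is a finite sum of products of the $\dd\xi^\alpha_q$, with coefficients $F_{g,n}$. We show that these differentials satisfy \eqref{eq:BE}. For any set $T$ of points,
\begin{equation}\label{eq:dictionary}
\nabla_{z_2}\cdots\nabla_{z_n}\bigg(Z^{-1}\wick{\prod_{t \in T}\mathcal{J}(t)\frac{\dd t}{t}}_{\hbar B}Z\bigg)\bigg|_{x=0} = \sum_g \hbar^g\,\mathcal{R}_g(T\,|\,\mathbf{z}).
\end{equation}
Indeed, the expression in parentheses is a sum over the set partitions of $T$. A block $T_j$ contributes the factor $\big(\prod_{t \in T_j}\hbar\nabla_t\big)\log Z$, increased by $X(t)$ if $T_j=\{t\}$ and by $\hbar\,\omega_{0,2}(t,t')$ if $T_j=\{t,t'\}$. The Leibniz rule distributes the $\nabla_{z_k}$ among the blocks. Since $X(t)$ vanishes at $x=0$ and $\nabla_zX(t) = \omega_{0,2}(t,z)$, we get \eqref{eq:dictionary}.

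By \eqref{eq:xi}, the equations $\mathcal{H}_{\alpha,q}Z=0$ for $q>0$ say that
$$
\sum_\alpha\Res_{t=0}\Big(\int_0^t\omega_{0,2}(\cdot,z_1)\Big)\,Z^{-1}\mathcal{H}_\alpha(t)Z\ \frac{\dd t}{t} = 0.
$$
Expand the product in \eqref{eq:calH} over the subsets $M \subseteq \{1,\ldots,r_\alpha-1\}$, apply $\nabla_{z_2}\cdots\nabla_{z_n}$ at $x=0$, and take the coefficient of $\hbar^g$. The terms with $M=\emptyset$ add up to $\hbar\nabla_{z_1}\log Z$, so they give $\omega_{g,n}(z_1,\mathbf{z})$. By \eqref{eq:dictionary}, the others give minus the right side of \eqref{eq:BE}. Our symmetric differentials are therefore the ones produced by the recursion.

The Givental-like formula is
\begin{equation}\label{eq:Giv}
C\cdot Z = \exp\Bigg(\sum_{\alpha,l}\frac{\tau^\alpha_l+\delta_{l,s_\alpha}}{l}\,\partial_{x^\alpha_l} + \frac{\hbar}{2}\sum_{\alpha,\alpha',l,m}\frac{\phi^{\alpha,\alpha'}_{l,m}}{lm}\,\partial_{x^\alpha_l}\partial_{x^{\alpha'}_m}\Bigg)\prod_\alpha Z_{(r_\alpha,s_\alpha)}(x^\alpha),
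\end{equation}
where the normalization $C$ is the value of the right side at $x=0$. We read it, for fixed $s_\alpha$, as an identity of formal series in the parameters $\tau^\alpha_l+\delta_{l,s_\alpha}$ and $\phi$. This loses no information, since by \eqref{eq:BE} the $F_{g,n}$ are polynomials in $\tau$, $\phi$ and the $1/\tau^\alpha_{s_\alpha}$. The terms with $r_\alpha \mid l$ act trivially, because $H^1_k = J_{rk}$ kills $Z_{(r,s)}$ for $k>0$.

The exponential in \eqref{eq:Giv} is $\hat{U}\prod_\alpha\hat{T}_{s_\alpha}^{-1}$. So the right side is killed by the $V_{\alpha,q}$, and hence by the $\mathcal{H}_{\alpha,q}$, for $q>0$. The difference of the two sides is then a solution of these equations that vanishes at $x=0$. If it were nonzero, take a nonzero coefficient of lowest order in the parameters, and then its part of lowest degree. By (A1), this part would be killed by all the $\partial_{x^\alpha_q}$. As it vanishes at $x=0$, it is zero, a contradiction.

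$(ii)$ For $(g,n)=(0,3)$, only the terms with $M=\{a\}$ contribute to \eqref{eq:BE}, and
$$
\mathcal{R}_0(t,\theta_\alpha^a t\,|\,z_2,z_3) = \omega_{0,2}(t,z_2)\,\omega_{0,2}(\theta_\alpha^a t,z_3)+\omega_{0,2}(t,z_3)\,\omega_{0,2}(\theta_\alpha^a t,z_2).
$$
By \eqref{eq:xi}, the coefficient of $\dd\xi^\alpha_{q_1}(z_1)\,\dd\xi^\alpha_{q_2}(z_2)\,\dd\xi^\alpha_{q_3}(z_3)$ in $\omega_{0,3}$ is
\begin{equation}\label{eq:w03}
-q_2q_3\sum_{a=1}^{r_\alpha-1}\big(\theta_\alpha^{aq_2}+\theta_\alpha^{aq_3}\big)\Res_{t=0}\frac{t^{q_1+q_2+q_3}}{D_{\alpha,a}(t)}\,\frac{\dd t}{t}.
\end{equation}
For $q_1+q_2+q_3=s_\alpha$ this equals $-A[q_1,q_2,q_3]/\tau^\alpha_{s_\alpha}$, where $A$ is the function \eqref{eq:A} of type $(r_\alpha,s_\alpha)$. By Lemma~\ref{l:A}, symmetry of $\omega_{0,3}$ forces $r_\alpha = \pm 1 \bmod s_\alpha$.
\end{proof}

\begin{rem}
Coprimality is automatic in part $(i)$, and it cannot be dropped from part $(ii)$. For one disc with $r=4$ and $Y = t^2+t^3$, we have $s=2$. The coefficient \eqref{eq:w03} then vanishes unless $q_1=q_2=q_3=1$, so $\omega_{0,3}$ is symmetric.
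\end{rem}

\end{document}
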